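\documentclass[reqno, 10pt]{amsart}

\usepackage{mathrsfs}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\FF}{\mathscr{F}}

\begin{document}

\title[Observability and filter stability]{Observability and filter
stability by stopping and restarting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of van Handel states that in a continuous time hidden Markov
model with compact signal state space, the filtered estimate of every
observable function almost surely forgets its initial measure.  We give a
short proof of this theorem.  If the two filters disagree at arbitrarily
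large times, we stop at a time of disagreement and restart the model from
two averaged laws of the stopped signal.  In the limit, this yields two
initial measures that have the same observation law and that the function
tells apart.  The argument needs only the simple Markov property,
approximation in $L^1$, and a weakly convergent subsequence of nonrandom
measures.  It does not use the Blackwell--Dubins theorem, almost sure
martingale convergence, the Hahn--Banach theorem, or regular conditional
distributions.
\end{abstract}

\maketitle

\section{Introduction}

Consider a deterministic system
$$
	\frac{d}{dt}\,x(t) = F(x(t)),\qquad y(t)=h(x(t)),
$$
with a continuous flow on a compact state space and a continuous output
function $h$.  Suppose that it is \textit{observable}: different initial
states produce different outputs.  Then two trajectories whose outputs merge
as $t\to\infty$ must themselves merge.  For if they were a fixed distance
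apart at times $t_n\to\infty$, we could restart both at time $t_n$ and pass
to a subsequential limit, obtaining two different initial states with the
same output.  The purpose of this paper is to show that the same argument
proves the stability of nonlinear filters, provided that one restarts at
stopping times.

Let $X_t$ be the signal and $Y_t$ the observation process of a hidden Markov
model with compact signal state space.  Write $\PP^\mu$ for the law of the
model when $X_0\sim\mu$, and
$\pi_t^\mu(f)=\EE^\mu(f(X_t)|\FF_t^Y)$ for the filter.  A continuous
function $f$ is called \textit{observable} if $\int f\,d\mu$ is determined
by the law of $Y$ under $\PP^\mu$.  The main result of van Handel
\cite[theorem 4.4]{vH1} is that
$$
	|\pi_t^\mu(f)-\pi_t^\nu(f)|\xrightarrow{t\to\infty}0
	\quad\PP^\mu\mbox{-a.s.}
$$
whenever $f$ is observable and $\mu\ll\nu$.  We prove this statement, under
the same assumptions, as theorem \ref{thm:stab} below.

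The earlier proofs known to us have two stages.  One first shows that
predictions of the future observations merge almost surely, an idea due to
Blackwell and Dubins \cite{BD} and brought into filtering by Chigansky and
Liptser \cite{CL}.  One then transfers this convergence to the signal along
each observation path.  In \cite{vH1}, the first stage rests on the Bayes
formula, almost sure martingale convergence, and a variant of Hunt's lemma
proved with optional projections.  The second stage approximates $f$
uniformly by predictions, using the Hahn--Banach theorem.  A later proof by
van Handel \cite[theorem 3.3 and proposition 3.5]{vH2}, whose method also
reaches non-compact models, is closest to ours.  It constructs the filters
as c\`adl\`ag measure-valued processes, shows by a continuous time
Blackwell--Dubins argument that the conditional laws of the future
observation path merge in total variation, and concludes by compactness.  We
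refer to \cite{CLvH} for a survey of these methods and to \cite{MY} for
related results in discrete time.  A different approach through control
duality has been developed for white noise observations by Kim and Mehta
\cite{KM}, and for finite models in discrete time by Mehta \cite{Meh}.

Our proof averages over the observations before it uses observability, and
this removes the first stage.  We stop at a late time $\tau$ at which
$\pi_\tau^\mu(f)$ exceeds $\pi_\tau^\nu(f)$ by $\varepsilon$, and form two
\textit{nonrandom} measures: the distribution of $X_\tau$ under $\PP^\mu$,
and its distribution under a reweighting of $\PP^\nu$.  Taken as initial
measures, they give nearly the same observation law, and therefore nearly
the same integral of $f$.  But up to a small error, these integrals differ
by at least $\varepsilon$ times the probability of stopping.  So that
probability is small, which is almost sure convergence.  No pathwise limit
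theorem is invoked, and the only conditional objects in the proof are
conditional expectations of real random variables.

The ingredients have precedents.  The test variables of section
\ref{sec:obs} are essentially those of \cite{vH1}, and lemma
\ref{lem:compact} is a variant of the subsequence argument in
\cite[proposition 3.5]{vH2}.  The convergence of finite horizon likelihood
ratios, which we need only in $L^1$, also drives \cite{BD,CL,vH1}.  Deducing
almost sure convergence from expectations at simple stopping times is a
classical device \cite{AEI,Cha}.  What appears to be new is to apply
observability to the averaged laws of the stopped signal (lemma
\ref{lem:restart}).

The paper is arranged as follows.  Section \ref{sec:model} recalls the
model.  Section \ref{sec:obs} defines observable functions and proves the
compactness lemma.  Section \ref{sec:stab} contains the restarting argument
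and the proof of the theorem.

\section{The signal-observation model}
\label{sec:model}

We work in the setting of \cite[section 2]{vH1}, from which we need the
following.
\begin{enumerate}
\item The signal takes values in a compact Polish space $\mathbb{S}$, and
the observations take values in $\mathbb{O}=\mathbb{R}^p$.
\item The pair $(X_t,Y_t)_{t\ge 0}$ is a time-homogeneous Feller--Markov
process, realized on the space of c\`adl\`ag paths with laws $\PP_{(x,y)}$
and shifts $\theta_t$.  In particular, its semigroup $T_t$ maps
$\mathcal{C}_0(\mathbb{S}\times\mathbb{O})$, the continuous functions
vanishing at infinity, into itself.
\item If $\xi$ is a bounded measurable function of the signal and of the
increments $(Y_t-Y_0)_{t\ge 0}$, then $\EE_{(x,y)}(\xi)$ does not depend on
$y$.
\end{enumerate}
The observations start at zero.  Accordingly, for a finite measure $\alpha$
on $\mathbb{S}$ we put $\PP^\alpha=\int\PP_{(x,0)}\,\alpha(dx)$ and denote
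integration against $\PP^\alpha$ by $\EE^\alpha$.  We write
$\mathcal{P}(\mathbb{S})$ for the probability measures on $\mathbb{S}$,
$\alpha(f)=\int f\,d\alpha$, $\|\cdot\|$ for the supremum norm, and
$\EE(\eta\,;A)=\EE(\eta I_A)$.

Let $\FF_t$ and $\FF_t^Y$ be the filtrations generated by $(X,Y)$ and by
$Y$, with the usual augmentation, and let $\FF^Y=\bigvee_t\FF_t^Y$.  The
Markov property \cite[chapter III]{RY} states that for
$\mu\in\mathcal{P}(\mathbb{S})$, bounded measurable $\xi$, and nonrandom $t$,
\begin{equation}
\label{eq:markov}
	\EE^\mu(\xi\circ\theta_t|\FF_t)=\EE_{(X_t,Y_t)}(\xi)
	\quad\PP^\mu\mbox{-a.s.}
\end{equation}
For $f\in\mathcal{C}(\mathbb{S})$ we write
$\pi_t^\mu(f)=\EE^\mu(f(X_t)|\FF_t^Y)$.  As in the statement of the theorem
in \cite{vH1}, this always means the c\`adl\`ag version.  We will use the
regularity of its paths only to pass from rational to real times.

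\section{Observable functions}
\label{sec:obs}

The goal of this section is to show that if two initial measures give nearly
the same observation law, then they nearly agree on each observable
function.

\begin{defn}
For $\mu,\nu\in\mathcal{P}(\mathbb{S})$, write $\mu\backsim\nu$ if $Y$ has
the same law under $\PP^\mu$ and $\PP^\nu$.  The space of \textit{observable
functions} is
$$
	\mathcal{O}=\{f\in\mathcal{C}(\mathbb{S}):
	\mu(f)=\nu(f)\mbox{ whenever }\mu\backsim\nu\}.
$$
The model is \textit{observable} if $\mu\backsim\nu$ only when $\mu=\nu$.
\end{defn}

\begin{defn}
A \textit{test variable} is a random variable of the form
$$
	\xi=\varphi_1(Y_{t_1}-Y_0)\cdots\varphi_k(Y_{t_k}-Y_0),
$$
where $k\ge 1$, $0\le t_1<\cdots<t_k$, and
$\varphi_i\in\mathcal{C}_0(\mathbb{O})$ with $\|\varphi_i\|\le 1$.  We write
$g_\xi(x)=\EE_{(x,y)}(\xi)$, which does not depend on $y$ by assumption (3).
\end{defn}

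\begin{lem}
\label{lem:compact}
Let $\alpha_n,\beta_n$ be measures on $\mathbb{S}$ of mass at most one.  If
$\alpha_n(g_\xi)-\beta_n(g_\xi)\to 0$ for every test variable $\xi$, then
$\alpha_n(f)-\beta_n(f)\to 0$ for every $f\in\mathcal{O}$.
\end{lem}

\begin{proof}
As $\mathbb{S}$ is compact, each $\varphi_i$ may be viewed as an element of
$\mathcal{C}_0(\mathbb{S}\times\mathbb{O})$.  Thus
$$
	g_\xi(x)=T_{t_1}\big(\varphi_1\,T_{t_2-t_1}(\varphi_2\cdots
	T_{t_k-t_{k-1}}\varphi_k)\big)(x,0)
$$
is continuous by the Feller property.

Again by compactness, every subsequence has a further subsequence along
which $\alpha_n\to\alpha$ and $\beta_n\to\beta$ weakly, and it suffices to
show that $\alpha(f)=\beta(f)$.  We have
$\EE^\alpha(\xi)=\alpha(g_\xi)=\beta(g_\xi)=\EE^\beta(\xi)$ for all test
variables.  Products of functions in $\mathcal{C}_0(\mathbb{O})$ determine
finite measures on $\mathbb{O}^k$, so $Y$ has the same finite dimensional
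distributions, and hence the same law, under $\PP^\alpha$ and $\PP^\beta$.
In particular, $\alpha$ and $\beta$ have the same mass $m$.  Either $m=0$ or
$\alpha/m\backsim\beta/m$, and in both cases $\alpha(f)=\beta(f)$.
\end{proof}

\section{Filter stability and observability}
\label{sec:stab}

Fix $\mu,\nu\in\mathcal{P}(\mathbb{S})$ with $\mu\ll\nu$, and fix
$f\in\mathcal{O}$.  As $\PP^\mu$ and $\PP^\nu$ are mixtures of the same laws
$\PP_{(x,0)}$, we have $\PP^\mu\ll\PP^\nu$.  The difference
$$
	\Delta_t=\pi_t^\mu(f)-\pi_t^\nu(f)
$$
is therefore well defined and c\`adl\`ag $\PP^\mu$-a.s.  The following lemma
is the restarting argument.

\begin{lem}
\label{lem:restart}
For each $n\in\mathbb{N}$, let $\tau_n$ be an $\FF_t^Y$-stopping time that
takes finitely many values, all in $[n,\infty]$.  Then
$\EE^\mu(\Delta_{\tau_n};\tau_n<\infty)\to 0$ as $n\to\infty$.
\end{lem}

\begin{proof}
Let $\varrho$ be the density of $\PP^\mu$ with respect to $\PP^\nu$ on
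$\FF^Y$, and put $\varrho_n=\EE^\nu(\varrho|\FF_n^Y)$ and
$\delta_n=\EE^\nu|\varrho-\varrho_n|$.  Then $\delta_n\to 0$, because
$\bigcup_nL^1(\FF_n^Y)$ is dense in $L^1(\FF^Y)$ and conditional expectation
is a contraction.  By definition,
\begin{equation}
\label{eq:close}
	|\EE^\mu(\eta)-\EE^\nu(\varrho_n\eta)|\le\delta_n\|\eta\|
	\quad\mbox{for all bounded }\FF^Y\mbox{-measurable }\eta.
\end{equation}

Write $\tau=\tau_n$ and $A=\{\tau<\infty\}$.  Define two measures on
$\mathbb{S}$, of mass at most one, by
$$
	\alpha_n(B)=\EE^\mu(I_B(X_\tau);A),\qquad
	\beta_n(B)=\EE^\nu(\varrho_nI_B(X_\tau);A).
$$
For each finite value $t$ of $\tau$, both $I_{\tau=t}$ and
$\varrho_nI_{\tau=t}$ are $\FF_t^Y$-measurable, as $t\ge n$.  Split $A$
according to the value $t$ of $\tau$.  Conditioning on $\FF_t$ and using
\eqref{eq:markov} gives the first line below for every test variable $\xi$,
and conditioning on $\FF_t^Y$ gives the second:
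\begin{align}
\label{eq:future}
	\alpha_n(g_\xi)&=\EE^\mu(\xi\circ\theta_\tau;A), &
	\beta_n(g_\xi)&=\EE^\nu(\varrho_n\,\xi\circ\theta_\tau;A),\\
\label{eq:present}
	\alpha_n(f)&=\EE^\mu(\pi_\tau^\mu(f);A), &
	\beta_n(f)&=\EE^\nu(\varrho_n\,\pi_\tau^\nu(f);A).
\end{align}

Now apply \eqref{eq:close} twice.  With $\eta=I_A\,\xi\circ\theta_\tau$,
equation \eqref{eq:future} yields
$|\alpha_n(g_\xi)-\beta_n(g_\xi)|\le\delta_n$.  Hence
$\alpha_n(f)-\beta_n(f)\to 0$ by lemma \ref{lem:compact}.  With
$\eta=I_A\,\pi_\tau^\nu(f)$, equation \eqref{eq:present} yields
\begin{equation}
\label{eq:bound}
	|\EE^\mu(\Delta_\tau;A)|\le|\alpha_n(f)-\beta_n(f)|+\delta_n\|f\|,
\end{equation}
and the right-hand side tends to zero.
\end{proof}

We can now prove the main result.

\begin{thm}
\label{thm:stab}
If $\mu\ll\nu$ and $f\in\mathcal{O}$, then
$$
	|\EE^\mu(f(X_t)|\FF_t^Y)-\EE^\nu(f(X_t)|\FF_t^Y)|
	\xrightarrow{t\to\infty}0\quad\PP^\mu\mbox{-a.s.}
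$$
\end{thm}

\begin{proof}
Suppose that $q=\PP^\mu(\limsup_{t\to\infty}\Delta_t>\varepsilon)>0$ for
some $\varepsilon>0$.  By right-continuity, for each $n$ the probability
that $\Delta_t>\varepsilon$ at some rational $t\ge n$ is at least $q$.  So
there is a finite set $D_n\subset[n,\infty[$ such that
$$
	\tau_n=\min\{t\in D_n:\Delta_t>\varepsilon\}
	\qquad(\min\varnothing=\infty)
$$
is finite with $\PP^\mu$-probability at least $q/2$.  Then
$\EE^\mu(\Delta_{\tau_n};\tau_n<\infty)\ge\varepsilon q/2$ for all $n$,
contradicting lemma \ref{lem:restart}.  Thus
$\limsup_{t\to\infty}\Delta_t\le 0$ $\PP^\mu$-a.s.  Applying this to $-f$
completes the proof.
\end{proof}

In particular, we recover \cite[corollary 4.6]{vH1}.

\begin{cor}
An observable model is stable: whenever $\mu\ll\nu$, we have
$|\pi_t^\mu(f)-\pi_t^\nu(f)|\to 0$ $\PP^\mu$-a.s.\ for every
$f\in\mathcal{C}(\mathbb{S})$.
\end{cor}

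\begin{proof}
In an observable model, $\mathcal{O}=\mathcal{C}(\mathbb{S})$.
\end{proof}

We close with three remarks on the proof.

\begin{rem}
The argument also gives a maximal inequality.  Let $w_f(\delta)$ be the
supremum of $|\alpha(f)-\beta(f)|$ over all measures $\alpha,\beta$ of mass
at most one such that $|\alpha(g_\xi)-\beta(g_\xi)|\le\delta$ for every test
variable $\xi$.  By lemma \ref{lem:compact}, $w_f(\delta)\to 0$ as
$\delta\to 0$.  Apply \eqref{eq:bound} to the first time in a finite set
$D\subset[n,\infty[$ at which $\Delta_t>\varepsilon$, and let $D$ increase
to the set of all rationals $t\ge n$.  Doing the same for $-f$, we obtain
$$
	\PP^\mu\Big(\sup_{t\ge n}|\Delta_t|>\varepsilon\Big)\le
	\frac{2}{\varepsilon}\,\big(w_f(\delta_n)+\delta_n\|f\|\big).
$$
\end{rem}

\begin{rem}
Apart from making $\Delta_t$ a well defined c\`adl\`ag process under
$\PP^\mu$, the assumption $\mu\ll\nu$ was used only for the existence of
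$\varrho$.  If one chooses versions of the filters all of whose paths are
c\`adl\`ag, as in \cite{vH2}, the proof therefore applies unchanged under
the weaker assumption $\PP^\mu|_{\FF^Y}\ll\PP^\nu|_{\FF^Y}$ of that paper.
\end{rem}

\begin{rem}
The compactness of $\mathbb{S}$ enters only through lemma
\ref{lem:compact}.  It cannot simply be dropped: \cite[example 1.2]{vH2} is
an observable model with non-compact signal state space whose filter is not
stable.
\end{rem}

\end{document}
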